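\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\Net}{\operatorname{Net}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\bM}{\mathbf M}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\fnorm}[1]{\lVert #1\rVert_{\mathrm F}}

\title{Sharp proper estimation of Gaussian location mixtures\\ with a growing number of components}
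\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study proper density estimation for mixtures of $k$ unit-covariance Gaussians in $\R^d$ with bounded means and arbitrary weights. \citet{HC26} attained the Hellinger rate $C_k\sqrt{d/n}$ with a constant exponential in $k^2$ and a running time whose exponent is exponential in $k$. We give a proper estimator whose risk is of order $\sqrt{kd/n}$ when $d\gtrsim k\log k$, and at most of order $\sqrt{kd\log\log n/n}$ in every dimension, with constants free of $k$. After one principal component analysis it runs in time $\exp\{O(k^6)\}\,nd\operatorname{polylog}n$. For $d\gtrsim k\log k$ we determine the minimax risk at every sample size: it is of order $\min\{1,(d/n)^{1/4},(kd/n)^{1/2}\}$. We then rule out the two natural strengthenings. The factor $\log\log n$ is necessary for some $(k,d,n)$. Unless $\mathrm{NP}=\mathrm{RP}$, no algorithm polynomial in $k$, $d$ and the inverse accuracy can learn these mixtures properly, even if its output may have more than $k$ components.
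\end{abstract}

\section{Model and main results}

We observe $n$ independent copies of
\[
 X=U+Z,\qquad U\sim\Gamma,\qquad Z\sim N(0,I_d),
\]
with $U$ and $Z$ independent. Let $B_R$ be the closed ball of radius $R$. For a subspace $V\subseteq\R^d$, let $\cG_k(V)$ be the set of probability measures with at most $k$ atoms, all in $B_R\cap V$, and put $\cG_k=\cG_k(\R^d)$. The law of $X$ is $P_\Gamma$, with density $p_\Gamma$. We write $H^2(P,Q)=\int(\sqrt p-\sqrt q)^2$ and $h(\Gamma,\Gamma')=H(P_\Gamma,P_{\Gamma'})$. Constants $C,c$ are absolute, and $C_R,c_R$ depend on $R$ alone. In particular, none of them depends on $k$. Define
\[
 \omega=\log\big(2+\min\{k,\log 3n\}\big),\qquad
 D(m)=km+k\min\{k,m\}\,\omega,\qquad D=D(d).
\]
Thus $D\le2kd$ if $d\ge k\omega$, and $D\le kd\{1+\log(2+\log3n)\}$ always.

\begin{theorem}[Proper estimation uniformly in $k$]\label{thm:main}
Let $R>0$, $k,d,n\ge1$ and $u_0\ge\log3n$. There is a randomized estimator $\widehat\Gamma\in\cG_k$ such that, for every $\Gamma\in\cG_k$,
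\begin{equation}\label{eq:tail}
 \Pp_\Gamma\left\{h(\widehat\Gamma,\Gamma)>C_R\sqrt{\frac{D+u}{n}}\right\}\le e^{-u}
 \qquad(1\le u\le u_0)
\end{equation}
and
\begin{equation}\label{eq:risk}
 \E_\Gamma h(\widehat\Gamma,\Gamma)\le C_R\min\left\{1,\sqrt{D/n}\right\}.
\end{equation}
It uses at most $Cnd^2+\exp(C_Rk^6)\,nd\,u_0^C$ arithmetic operations.
\end{theorem}

Theorem 1 of \citet{HC26} gives $C_{k,R}\sqrt{d/n}$ in place of \eqref{eq:risk}. Its constant contains a factor $e^{18k^2}$, and its final search has size of order $n^{e(k)}$ with $e(k)$ exponential in $k$; for example, $e(3)=58$. Here the choice $u_0=\log3n$ makes the time nearly linear in $n$ for every fixed $k$. As in that paper, we count operations on real numbers and charge $O(d^3)$ for a symmetric eigendecomposition. Square roots, exponentials, and uniform or Gaussian random numbers have unit cost. The algorithm is not intended for practical use.

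One would like to replace $D$ by the parameter count $kd$ throughout, and to make the time polynomial in $k$. The next two theorems show that neither is possible. Let $\mathfrak R(k,d,n)=\inf_{\widehat P}\sup_{\Gamma\in\cG_k}\E_\Gamma H(\widehat P,P_\Gamma)$, where the infimum is over all density estimators.

\begin{theorem}[Minimax risk]\label{thm:minimax}
Fix $R>0$. The following hold up to factors depending only on $R$.
\begin{enumerate}
\item[(a)] If $d\ge k\omega$, then
\[
 \mathfrak R(k,d,n)\asymp\min\left\{1,\ (d/n)^{1/4},\ (kd/n)^{1/2}\right\},
\]
and a proper estimator attains this rate within the operation count of Theorem~\ref{thm:main}.
\item[(b)] There is a sequence of triples with $k,d,n\to\infty$ along which
\[
 \mathfrak R(k,d,n)\asymp\sqrt{D/n}\asymp\sqrt{kd\log\log n/n}.
\]
\end{enumerate}
\end{theorem}

For $d<k\omega$ we do not determine the risk at every triple. We also do not optimize the dependence on $R$.

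For an integer $a\ge1$, an \emph{$a$-learner} is a randomized Turing machine with the following property. It receives $k$, $d$, $\eps\in(0,1/2]$, and access to the binary digits of $\lceil(kd/\eps)^a\rceil$ observations from $P_\Gamma$, where $\Gamma\in\cG_k$. It lists the atoms and weights of a probability measure $\widehat\Gamma$ on $\R^d$, and $\mathrm{TV}(P_{\widehat\Gamma},P_\Gamma)\le\eps$ with probability at least $2/3$. The number and the location of the atoms of $\widehat\Gamma$ are unrestricted.

\begin{theorem}[Hardness of proper learning]\label{thm:hard}
Fix $R>0$ and $a\ge1$. If some $a$-learner runs in time polynomial in $k,d,1/\eps$, then $\mathrm{NP}=\mathrm{RP}$. Moreover, there is $\gamma=\gamma(a)>0$ such that an $a$-learner with running time $\exp(k^\gamma)\operatorname{poly}(d,1/\eps)$ would refute the randomized exponential time hypothesis.
\end{theorem}

The reduction treats the learner as a black box. A polynomial real-arithmetic learner would therefore solve an NP-complete problem in polynomial time on the same kind of machine. In this sense the factor $\exp\{\operatorname{poly}(k)\}$ in Theorem~\ref{thm:main} has the right form.

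\section{Preliminaries}

\subsection{Divergences and Hermite tensors}

The Cauchy--Schwarz and triangle inequalities give
\begin{equation}\label{eq:cs}
\begin{aligned}
 |\E_Pf-\E_Qf|&\le H(P,Q)\{(\E_Pf^2)^{1/2}+(\E_Qf^2)^{1/2}\},\\
 (\E_Qf^2)^{1/2}&\le(\E_Pf^2)^{1/2}+H(P,Q)\sup|f|.
\end{aligned}
\end{equation}
Let $\phi$ be the standard Gaussian density of the space at hand, and let $\Gamma$ be a probability measure on $B_R$ with mean $\bar\mu$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
 p_\Gamma(x)\ge e^{-R^2/2}\phi(x-\bar\mu),\qquad\text{so}\qquad
 \int\frac{\phi(x-a)\phi(x-b)}{p_\Gamma(x)}\,dx\le e^{5R^2}\quad(a,b\in B_R).
\end{equation}
Put $\norm f_\Gamma^2=\int f^2/p_\Gamma$. The chi-squared divergence $\norm{p_{\Gamma'}-p_\Gamma}_\Gamma^2$ dominates both $h^2(\Gamma',\Gamma)$ and $\mathrm{KL}(P_{\Gamma'}\|P_\Gamma)$. We use the following converse, from Theorem 1 of \citet{LM26}.

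\begin{proposition}[Lee--Ma]\label{prop:lm}
For probability measures $\Gamma,\Gamma'$ on $B_R$, in any dimension, $\norm{p_{\Gamma'}-p_\Gamma}_\Gamma^2\le18e^{4R^2}h^2(\Gamma',\Gamma)$.
\end{proposition}

For a signed measure $\nu$ on $B_R$, put $p_\nu=\nu*\phi$ and $M_\ell(\nu)=\int\mu^{\otimes\ell}d\nu(\mu)$. The Hermite tensors $\cH_\ell(x)=\E(x+iZ)^{\otimes\ell}$ satisfy
\begin{equation}\label{eq:hermite}
 p_\nu=\phi\sum_{\ell\ge0}\frac{\ip{M_\ell(\nu)}{\cH_\ell}}{\ell!},\qquad
 \int\cH_\ell\,p_\nu=M_\ell(\nu).
\end{equation}
Let $T$ be a symmetric $\ell$-tensor with $\fnorm T=1$, and let $\mu\in B_R$. Expanding $\cH_\ell(\mu+Z)$ in orthogonal Gaussian chaoses, as in \citet{HC26}, gives
\begin{equation}\label{eq:var}
 \E\ip T{\cH_\ell(\mu+Z)}^2\le\sum_{j=0}^\ell\binom\ell j^2j!\,R^{2(\ell-j)}
 \le\ell!\sum_{i\ge0}\frac{(\ell R^2)^i}{(i!)^2}\le\ell!\,e^{2R\sqrt\ell}.
\end{equation}
This has three consequences:
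\begin{align}
 \fnorm{M_\ell(\Gamma)-M_\ell(\Gamma')}&\le2\sqrt{\ell!}\,e^{R\sqrt\ell}\,h(\Gamma,\Gamma'),\label{eq:lower}\\
 \fnorm{M_\ell(\nu)}&\le\sqrt{\ell!}\,e^{R\sqrt\ell}\,\norm{p_\nu}_\Gamma,\label{eq:lower2}\\
 \norm{\phi\ip T{\cH_\ell}/\ell!}_\Gamma&\le e^{R^2+R\sqrt\ell}/\sqrt{\ell!}.\label{eq:upper}
\end{align}
The first follows from \eqref{eq:cs} and the second from Cauchy--Schwarz. For the third, combine \eqref{eq:jensen} with the identity $\phi(x)^2/\phi(x-\bar\mu)=e^{\norm{\bar\mu}^2}\phi(x+\bar\mu)$.

\subsection{Measures with few atoms}

Write $\bM(\nu)=(M_0(\nu),\ldots,M_{2k-1}(\nu))$, let $|\nu|$ be the Euclidean norm of $\bM(\nu)$, and put $\bar R=\max\{R,1\}$. The next lemma is a tensor version of the interpolation argument of \citet{WY20}.

\begin{lemma}[Low moments control all moments]\label{lem:atoms}
If a signed measure $\nu$ has at most $2k$ atoms, all in $B_R\subset\R^m$, then
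\begin{equation}\label{eq:atoms}
 \fnorm{M_\ell(\nu)}\le(3\bar R)^\ell|\nu|\quad(\ell\ge0),\qquad
 |p_\nu(y)|\le|\nu|\,\phi(y)\,e^{C_R(m+\norm y)}.
\end{equation}
For $\Gamma,\Gamma'\in\cG_k$,
\begin{equation}\label{eq:equiv}
 c_R\,h(\Gamma,\Gamma')\le|\Gamma-\Gamma'|\le(C_Rk)^k\,h(\Gamma,\Gamma').
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\sum_{j=1}^{2k}c_j\delta_{\mu_j}$ and $t_j=\ip{\mu_j}x$. For $\ell\ge2k$ and $t\in\{t_1,\ldots,t_{2k}\}$, Newton's formula reads
\[
 t^\ell=\sum_{i=0}^{2k-1}\mathsf s_{\ell-i}(t_1,\ldots,t_{i+1})\prod_{r\le i}(t-t_r).
\]
Here $\mathsf s_{\ell-i}$ is the complete homogeneous symmetric polynomial, which has $\binom\ell i$ monomials. Set $t=t_j$, multiply by $c_j$ and sum over $j$. This expresses $M_\ell(\nu)$ as a sum of at most $\sum_i\binom\ell i2^i\le3^\ell$ symmetrized tensors
\[
 \pm\,\mu_{r_1}\otimes\cdots\otimes\mu_{r_{\ell-i}}\otimes M_i(\nu),\qquad i<2k.
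\]
Each has norm at most $\bar R^\ell|\nu|$. The first bound follows, the case $\ell<2k$ being trivial. Insert it in \eqref{eq:hermite} and use $\fnorm{\cH_\ell(y)}\le\E(\norm y+\norm Z)^\ell$ to obtain the second. Inserting it in \eqref{eq:hermite} and \eqref{eq:upper} gives the left side of \eqref{eq:equiv}. The right side follows from \eqref{eq:lower}.
\end{proof}

\subsection{Packing a polynomial image}

By a theorem of \citet{War68}, $T\ge v$ real polynomials of degree at most $L$ in $v$ variables realize at most $(4eLT/v)^v$ strict sign patterns. We combine this with the random extraction argument of \citet{Dud78}. Related covering bounds appear in \citet{ZK23}; we need one that is free of the ambient dimension.

\begin{lemma}\label{lem:poly}
Let $\Phi$ be a polynomial map of degree at most $L\ge1$ from $\R^v$ to a Hilbert space, and let $0<\eta\le1$. An $\eta r$-separated subset of $\Phi(\R^v)$ that lies in a ball of radius $r$ has at most $(CL/\eta)^{2v}$ points.
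\end{lemma}

\begin{proof}
We may assume that the space has finite dimension and that the ball is the unit ball. Let the subset have $J\ge2$ points. For two of them, $z$ and $z'$, the angle between $(1,z)$ and $(1,z')$ has sine at least $\norm{z-z'}/2$. An affine function with independent standard Gaussian coefficients therefore takes opposite signs at $z$ and $z'$ with probability at least $\eta/(2\pi)$. By a union bound, some family of $T=\max\{v,\lceil4\pi\eta^{-1}\log J\rceil\}$ affine functions gives the $J$ points distinct strict sign patterns. Compose these functions with $\Phi$ and apply Warren's theorem. For $x=J^{1/v}$ we get $x\le4eL(2+4\pi\eta^{-1}\log x)\le CL\eta^{-1}\sqrt x$.
\end{proof}

\subsection{Two computational primitives}

The first is Theorem 1 of \citet{CFB19}, run to tolerance $1/N$; see also \citet{Hop20}.

\begin{proposition}[Sub-Gaussian mean estimation]\label{prop:mean}
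There is an absolute $c_0\in(0,1]$ with the following property. Suppose we are given $N$ independent copies of a vector in $\R^p$ with mean $g$ and covariance $\Sigma$, a bound $K\ge2$ on $\norm g$, and $1\le u\le c_0N$. In $Np\{u\log(NK)\}^C$ operations one can compute $\widehat g$ such that, with probability at least $1-e^{-u}$,
\[
 \norm{\widehat g-g}\le C\sqrt{(\tr\Sigma+u\norm\Sigma_\op)/N}+1/N .
\]
\end{proposition}

The second is due to \citet{Ren92}: whether $s$ polynomial inequalities of degree at most $L\ge2$ in $v$ real variables have a common solution can be decided in $(sL)^{O(v)}$ real arithmetic operations and comparisons.

\section{The estimator}\label{sec:est}

Split the sample into four blocks of size $N=\lfloor n/4\rfloor$. If $c_0N<D$, return $\delta_0$. Otherwise put $\kappa=\exp(C_R^{(0)}k^2)$, with $C_R^{(0)}$ sufficiently large, and let $\mathcal U$ be the set of integers $1\le u\le\min\{u_0+3,c_0N\}$. Every call to Proposition~\ref{prop:mean} uses $K=\kappa$. The projector onto a subspace $A$ is $P_A$, and $Q_A=I-P_A$. Ties are broken by fixed measurable rules.

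Let $\cS_k(V)$ be the set of signed measures with at most $k$ atoms in $B_R\cap V$ and weights in $[-Rn,Rn]$. For $\cF=\cG_k(V)$ or $\cF=\cS_k(V)$, we write $\Net(\cF,z,r,\rho)$ for a finite subset of $\cF$ with the following property: every $\nu\in\cF$ with $\norm{\bM(\nu)-z}\le r$ satisfies $|\nu-\tilde\nu|\le\rho$ for some member $\tilde\nu$. Lemma~\ref{lem:net} constructs these sets.

\subsection{Block 1: Principal components}
Compute $\widetilde M_2=N^{-1}\sum X_iX_i^\top-I_d$. Let $A$ be spanned by eigenvectors for its $\min\{k,d\}$ largest eigenvalues.

\subsection{Block 2: A list of subspaces}
Form the following dictionary of functions on $A$:
\[
 \mathcal D=\left\{p_{\tilde\nu}/p_{\tilde\gamma}:\
 \tilde\nu\in\Net(\cS_k(A),0,\kappa,\kappa^{-3}),\
 \tilde\gamma\in\Net(\cG_k(A),0,\kappa,\kappa^{-3})\right\}.
\]
Consider every $u\in\mathcal U$ and every tuple $\tilde g\in\mathcal D^t$ with $0\le t\le k$. Apply Proposition~\ref{prop:mean} at level $u$ to estimate the $d\times t$ matrix
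\begin{equation}\label{eq:Btilde}
 \widetilde B=\E\big[Q_AX\,\tilde g(P_AX)^\top\big].
\end{equation}
If $\widehat B$ is the estimate, record the pair $(u,V)$, where $V=A+\col\widehat B$. Note that $\dim V\le2k$.

\subsection{Block 3: A list of mixtures}
For each recorded $(u,V)$, apply Proposition~\ref{prop:mean} at level $u$ to $(\cH_\ell(P_VX))_{\ell<2k}$, where the Hermite tensors are those of $V$. This gives an estimate $z$ of $\bM(P_V\#\Gamma)$. Let $\cL$ consist of $\delta_0$ and the members of all the sets
\[
 \Net\big(\cG_k(V),\,z,\,\kappa\sqrt{u/N},\,\sqrt{u/N}\big).
\]

\subsection{Block 4: Thinning and selection}
Put $\tau^2=D/n$. For candidates $\gamma,\gamma'\in\cL$, define
\[
 \psi_{\gamma,\gamma'}=\frac{p_{\gamma'}-p_\gamma}{p_{\gamma'}+p_\gamma},\qquad
 \Delta(\gamma,\gamma')=\int\psi_{\gamma,\gamma'}^2\,(p_\gamma+p_{\gamma'}).
\]
Then $h^2\le\Delta\le2h^2$. For each unordered pair, simulate $\lceil Cn(u_0+\log|\cL|)\rceil$ points from $(p_\gamma+p_{\gamma'})/2$, and let $\widehat\Delta(\gamma,\gamma')$ be twice the average of $\psi^2_{\gamma,\gamma'}$ over these points. Scan $\cL$ and keep a candidate if its $\widehat\Delta$-distance to each previously kept candidate is at least $5\tau^2$.

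Say that $\gamma'$ \emph{beats} $\gamma$ if the sum of $\psi_{\gamma,\gamma'}(X_i)$ over block 4 is nonnegative. The score of a kept $\gamma$ is the largest $\widehat\Delta(\gamma,\gamma')$ over the kept $\gamma'$ that beat it, with $\widehat\Delta(\gamma,\gamma)=0$. The output $\widehat\Gamma$ is a kept candidate of least score. This is the selection rule of \citet{Bir06}, with the test of \citet{Sur21}.

\section{The deterministic projection lemma}

For a mixing distribution $\Gamma$ on $B_R$ and a subspace $A$, define
\[
 S_A=Q_AM_2(\Gamma)Q_A,\qquad Y=P_AX,\qquad f_A(y)=\E[Q_AU\mid Y=y].
\]
\citet{HC26} separate the terms of a moment tensor that are linear in the missed component $Q_AU$ from those that are at least quadratic in it. We make the same separation in the conditional law of $Q_AX$ given $Y$. The resulting bound is in Hellinger distance, and its constant does not involve the number of atoms.

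\begin{lemma}[Projection bias]\label{lem:proj}
If $A\subseteq V$, then
\begin{equation}\label{eq:proj}
 h^2(\Gamma,P_V\#\Gamma)\le C_R\big\{\E\norm{Q_Vf_A(Y)}^2+\fnorm{S_A}^2\big\}.
\end{equation}
In particular,
\begin{equation}\label{eq:proj-op}
 h^2(\Gamma,P_A\#\Gamma)\le C_R\norm{S_A}_\op.
\end{equation}
Conversely, if $\Gamma_0$ is a mixing distribution on $B_R\cap A$, then
\begin{equation}\label{eq:proj-conv}
 \fnorm{S_A}^2+\E\norm{f_A(Y)}^2\le C_R\,h^2(\Gamma,\Gamma_0).
\end{equation}
\end{lemma}

\begin{proof}
Write $a=P_AU$ and $r=Q_AU$, and let $p$ be the density of $Y$. The two laws in \eqref{eq:proj} have the same $Y$-marginal. Their squared Hellinger distance is therefore the mean squared Hellinger distance between the conditional laws of $Q_AX$. Given $Y=y$, these are Gaussian mixtures on $A^\perp$, with the conditional laws of $r$ and $P_Vr$ as mixing distributions.

Let $\xi$ be any random vector in $B_R$, with mean $\bar\xi$ and independent copy $\xi'$. The chi-squared divergence of the law of $\xi+Z$ from $N(\bar\xi,I)$ is
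\[
 \E e^{\ip{\xi-\bar\xi}{\xi'-\bar\xi}}-1
 \le C_R\E\ip{\xi-\bar\xi}{\xi'-\bar\xi}^2=C_R\fnorm{\operatorname{Cov}\xi}^2 .
\]
Apply this to both conditional laws. Their covariances have Frobenius norm at most $\fnorm{\E[rr^\top\mid Y=y]}$, and their means differ by $Q_Vf_A(y)$. The triangle inequality gives
\[
 h^2(\Gamma,P_V\#\Gamma)\le C_R\big\{\E\norm{Q_Vf_A(Y)}^2+\E\fnorm{\E[rr^\top\mid Y]}^2\big\}.
\]
With $(a',r')$ an independent copy of $(a,r)$, Bayes' formula and \eqref{eq:jensen} yield
\[
 \E\fnorm{\E[rr^\top\mid Y]}^2
 =\E\left[\ip r{r'}^2\int\frac{\phi(y-a)\phi(y-a')}{p(y)}\,dy\right]
 \le e^{5R^2}\fnorm{S_A}^2 .
\]
This proves \eqref{eq:proj}. For \eqref{eq:proj-op}, use $\fnorm{S_A}^2\le R^2\norm{S_A}_\op$ and
\[
 \E\norm{f_A(Y)}^2=\int\frac{\norm{\E[r\,\phi(y-a)]}^2}{p(y)}\,dy
 \le\norm{S_A}_\op\int\frac{\E\phi(y-a)^2}{p(y)}\,dy\le e^{5R^2}\norm{S_A}_\op .
\]

For the converse, put $\eps=h(\Gamma,\Gamma_0)$. Since $S_A=Q_A\{M_2(\Gamma)-M_2(\Gamma_0)\}Q_A$, inequality \eqref{eq:lower} gives $\fnorm{S_A}\le C_R\eps$. Now let $\sigma^2=\E_\Gamma\norm{f_A(Y)}^2$ and $F=\ip{Q_AX}{f_A(Y)}$. Then $\E_\Gamma F=\sigma^2$, $\E_{\Gamma_0}F=0$ and $\E_\Gamma F^2\le(1+R^2)\sigma^2$. Because $\norm{f_A}\le R$, the second line of \eqref{eq:cs} gives $\E_{\Gamma_0}F^2=\E_{\Gamma_0}\norm{f_A(Y)}^2\le(\sigma+R\eps)^2$. The first line then gives $\sigma^2\le C_R\eps(\sigma+\eps)$, so $\sigma\le C_R\eps$.
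\end{proof}

If $\Gamma\in\cG_k$, then $f_A$ takes values in a space of dimension at most $k$. Diagonalizing $\E[f_A(Y)f_A(Y)^\top]$ gives
\begin{equation}\label{eq:svd}
 f_A=\sum_sb_sg_s,\qquad \E\norm{Q_Vf_A(Y)}^2=\sum_s\norm{Q_Vb_s}^2 .
\end{equation}
There are at most $k$ terms, the $b_s$ are nonzero orthogonal vectors, and the functions $g_s=\ip{b_s}{f_A}/\norm{b_s}^2$ are orthonormal under the law of $Y$. So only $k$ vectors have to be estimated. We do not know the functions $g_s$, but approximations of constant accuracy will suffice.

\section{Statistical control of the range}

\subsection{The principal subspace}

Let $E=\widetilde M_2-M_2(\Gamma)$, and let $\norm E_{(j)}$ be the supremum of $\ip TE$ over matrices of rank at most $j$ with $\fnorm T\le1$.

\begin{lemma}\label{lem:pca}
For $j,u\ge1$, with probability at least $1-e^{-u}$,
\[
 \norm E_{(j)}\le C_R\left\{\sqrt{(jd+u)/N}+(jd+u)/N\right\}.
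\]
If $\Gamma\in\cG_k$, the space $A$ of block 1 satisfies $\fnorm{S_A}\le2\norm E_{(k)}$. For any $q\le d$, the top-$q$ eigenspace $A_q$ of $\widetilde M_2$ satisfies $\norm{S_{A_q}}_\op\le R^2/q+2\norm E_{(1)}$.
\end{lemma}

\begin{proof}
For $\fnorm T=1$, the centered variable $X^\top TX-\E X^\top TX$ is the sum of a bounded term, a sub-Gaussian term and a centered Gaussian quadratic form. Its sub-exponential norm is at most $C_R$. The unit-norm matrices of rank at most $j$ have a $1/4$-net of size $e^{Cjd}$ \citep[Lemma 3.1]{CP11}. A difference of two such matrices splits into two orthogonal matrices of rank at most $j$, so $\norm E_{(j)}$ is at most twice the maximum over the net. Bernstein's inequality and a union bound prove the first claim.

Let $\lambda_i$ denote the $i$th largest eigenvalue. Since $M_2(\Gamma)$ has rank at most $k$, Weyl's inequality gives $\lambda_{k+i}(\widetilde M_2)\le\lambda_i(E)$. The matrix $S_A$ is positive semidefinite, has rank at most $k$, and vanishes on $A$. By von Neumann's trace inequality on $A^\perp$,
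\[
 \fnorm{S_A}^2=\ip{S_A}{\widetilde M_2}-\ip{S_A}E
 \le\sum_{i\le k}\lambda_i(S_A)\lambda_i(E)+\fnorm{S_A}\norm E_{(k)}
 \le2\fnorm{S_A}\norm E_{(k)} .
\]
Finally, for $q<d$ we have $\norm{S_{A_q}}_\op\le\lambda_{q+1}(M_2(\Gamma))+2\norm E_\op$, and $\tr M_2(\Gamma)\le R^2$.
\end{proof}

\subsection{One subspace in the list is accurate}

\begin{proposition}\label{prop:range}
Let $\Gamma\in\cG_k$ and $u\in\mathcal U$. There is a tuple $\tilde g$, determined by $\Gamma$ and block 1, whose subspace $V$ at level $u$ satisfies
\[
 h(\Gamma,P_V\#\Gamma)\le C_R\sqrt{(kd+u)/N}
\]
with probability at least $1-2e^{-u}$.
\end{proposition}

\begin{proof}
Condition on block 1. Put $\gamma=P_A\#\Gamma$, so that $Y$ has density $p_\gamma$ on $A$. In \eqref{eq:svd}, let $B$ have as columns the vectors $b_1,\ldots,b_t$ of norm at least $N^{-1/2}$, and let $B'$ have the remaining ones. Then $\fnorm{B'}^2\le k/N$.

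Write $\Gamma=\sum_jw_j\delta_{\mu_j}$. By Bayes' formula, $g_s=p_{\nu_s}/p_\gamma$, where
\[
 \nu_s=\sum_j\frac{w_j\ip{b_s}{Q_A\mu_j}}{\norm{b_s}^2}\,\delta_{P_A\mu_j}.
\]
For $s\le t$ the weights are at most $R\sqrt N$ in absolute value, so $\nu_s\in\cS_k(A)$. Also $\norm{p_{\nu_s}}_\gamma=1$, so \eqref{eq:lower2} gives $|\nu_s|\le\kappa$. Choose net points with $|\tilde\nu_s-\nu_s|\le\kappa^{-3}$ and $|\tilde\gamma-\gamma|\le\kappa^{-3}$, and set $\tilde g_s=p_{\tilde\nu_s}/p_{\tilde\gamma}$. Both $p_\gamma(y)$ and $p_{\tilde\gamma}(y)$ are at least $\phi(y)e^{-R\norm y-R^2/2}$. Hence \eqref{eq:atoms} gives
\[
 |\tilde g_s-g_s|(y)\le\frac{|p_{\tilde\nu_s-\nu_s}|}{p_\gamma}(y)
 +\frac{|p_{\tilde\nu_s}|\,|p_{\gamma-\tilde\gamma}|}{p_\gamma\,p_{\tilde\gamma}}(y)
 \le3\kappa^{-2}e^{C_R(k+\norm y)} .
\]
As $\dim A\le k$, our choice of $\kappa$ ensures
\begin{equation}\label{eq:features}
 \sum_{s\le t}\E\{\tilde g_s(Y)-g_s(Y)\}^2\le1/4 .
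\end{equation}

For any $d\times t$ matrix $T$, it follows that
\[
 \E\ip{Q_AX}{T\tilde g(Y)}^2\le(1+R^2)\,\E\norm{T\tilde g(Y)}^2\le\tfrac94(1+R^2)\fnorm T^2 .
\]
The random matrix in \eqref{eq:Btilde} thus has covariance with operator norm at most $C_R$ and trace at most $C_Rkd$, and its mean has norm at most $\kappa$. By Proposition~\ref{prop:mean}, $\fnorm{\widehat B-\widetilde B}\le C_R\sqrt{(kd+u)/N}$ with probability at least $1-e^{-u}$.

Since $\E[Q_AX\mid Y]=f_A(Y)$, we have $\widetilde B=BG+B'G'$, where $G$ and $G'$ hold the inner products $\E[g_r(Y)\tilde g_s(Y)]$ for $r\le t$ and $r>t$ respectively. Bessel's inequality and \eqref{eq:features} give $\fnorm{G-I}^2+\fnorm{G'}^2\le1/4$. Therefore $\norm{G^{-1}}_\op\le2$. Using $Q_V\widehat B=0$,
\[
 \fnorm{Q_VB}\le2\fnorm{Q_VBG}\le2\fnorm{\widehat B-\widetilde B}+\fnorm{B'} .
\]
By \eqref{eq:svd}, the first term in \eqref{eq:proj} is at most $C_R(kd+u)/N$. Since $kd+u\le2N$, Lemma~\ref{lem:pca} gives the same bound for the second, outside an event of probability $e^{-u}$.
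\end{proof}

\section{Proper fitting after projection}

\subsection{Local entropy}

The list $\cL$ is too long for a direct union bound. Thinning makes the cost of selection depend on the local entropy of $\cG_k$ instead.

\begin{lemma}\label{lem:ent-low}
Let $\dim V=m\ge1$, $\Gamma_0\in\cG_k(V)$ and $\eps\ge1/(4n)$. Every $\eps/16$-separated subset of $\{\Gamma\in\cG_k(V):h(\Gamma,\Gamma_0)\le\eps\}$ has at most $\exp(C_Rkm\omega)$ elements.
\end{lemma}

\begin{proof}
Identify $V$ with $\R^m$. Let $p,p'$ be the densities of two elements, and let $p_0=p_{\Gamma_0}$. Put $t=64^{-2}$, $\bar p=(1-t)p+tp_0$ and $\bar p'=(1-t)p'+tp_0$. Convexity of $H^2$ gives $H(p,\bar p),H(p',\bar p')\le\eps/64$. Since $\bar p\ge tp_0$, we also have $H(\bar p,\bar p')\le64\norm{p-p'}_{\Gamma_0}$. Hence $\norm{p-p'}_{\Gamma_0}\ge\eps/2048$. On the other hand, $\norm{p-p_0}_{\Gamma_0}\le C_R\eps$ by Proposition~\ref{prop:lm}.

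Truncate the series \eqref{eq:hermite} for $p_\Gamma-p_0$ after degree $L$. By Lemma~\ref{lem:atoms} and the trivial bound $2R^\ell$,
\[
 \fnorm{M_\ell(\Gamma-\Gamma_0)}\le(3\bar R)^\ell\min\{2,(C_Rk)^k\eps\}.
\]
By \eqref{eq:upper}, once $L\ge C_R$ the remainder has $\norm\cdot_{\Gamma_0}$-norm at most $L^{-L/4}\min\{2,(C_Rk)^k\eps\}$. This is at most $10^{-4}\eps$ for $L=\lceil C_R'\min\{k,\log3n\}\rceil$ with $C_R'$ large. The truncated series are therefore $c\eps$-separated in a ball of radius $C_R\eps$. They are values of one polynomial map of degree $L+1$ in the $k(m+1)$ weights and atom coordinates. Lemma~\ref{lem:poly} completes the proof.
\end{proof}

\begin{proposition}[Doubling dimension]\label{prop:ent}
Let $\dim W=m\ge1$ and $\eps\ge1/(4n)$. Every $h$-ball of radius $\eps$ in $\cG_k(W)$ is covered by $\exp\{C_RD(m)\}$ balls of radius $\eps/2$ with centers in $\cG_k(W)$.
\end{proposition}

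\begin{proof}
For $m\le k$ this follows from Lemma~\ref{lem:ent-low}. Let $m>k$ and identify $W$ with $\R^m$. Let $\Gamma_0$ be the center of the ball and $A_0$ the span of its atoms. Fix an $\eta\eps$-net $\mathcal N$ of the $m\times k$ matrices with Frobenius norm at most $C_R\eps$, where $\eta$ is a small constant depending on $R$. We can take $|\mathcal N|\le\exp(C_Rkm)$.

Let $\Gamma$ lie in the ball. Write $S_{A_0}=FO^\top$, where $F$ and $O$ are $m\times k$ and $O$ has orthonormal columns. By \eqref{eq:proj-conv}, $\fnorm F\le C_R\eps$. Pick $\widetilde F\in\mathcal N$ within $\eta\eps$ of $F$ and set $A=A_0+\col\widetilde F$. Then
\[
 \fnorm{S_A}=\fnorm{Q_AS_{A_0}Q_A}\le\fnorm{Q_AF}\le\eta\eps .
\]
Apply \eqref{eq:proj-conv} again, now to $A$. The matrix of the vectors $b_s$ in \eqref{eq:svd}, padded with zero columns, has norm at most $C_R\eps$. Pick $\widetilde B\in\mathcal N$ within $\eta\eps$ of it and set $V=A+\col\widetilde B$. By \eqref{eq:proj},
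\[
 h(\Gamma,P_V\#\Gamma)\le C_R\eta\eps\le\eps/4 .
\]

There are at most $|\mathcal N|^2$ possible spaces $V$. Each contains $A_0$ and has dimension at most $3k$. By Lemma~\ref{lem:ent-low}, the members of $\cG_k(V)$ within $2\eps$ of $\Gamma_0$ have an $\eps/8$-net of size $\exp(C_Rk^2\omega)$. The union of these nets is the required cover.
\end{proof}

\subsection{Selection}

\begin{lemma}\label{lem:select}
Let $\cL\subset\cG_k(W)$ be a fixed finite list, where $\dim W=m\ge1$, and run block 4 with $\tau^2=D(m)/n$. For every $\Gamma\in\cG_k$ and $1\le u\le u_0+3$, with probability at least $1-2e^{-u}$,
\[
 h(\widehat\Gamma,\Gamma)\le C\min_{\gamma\in\cL}h(\gamma,\Gamma)+C_R\sqrt{\{D(m)+u\}/n}.
\]
\end{lemma}

\begin{proof}
Since $0\le\psi^2\le1$ and $\tau^2\ge1/n$, Chernoff's bound shows that, with probability at least $1-e^{-u}$, every pair satisfies
\begin{equation}\label{eq:mc}
 h^2/2-\tau^2\le\widehat\Delta\le4h^2+\tau^2 .
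\end{equation}
Condition on such an outcome of the simulation. The kept candidates are $\tau$-separated, and each candidate is within $4\tau$ of a kept one. Let $\gamma_*$ be the kept candidate closest to $\Gamma$, and put $h_*=h(\gamma_*,\Gamma)\le\min_\cL h(\cdot,\Gamma)+4\tau$. Iterating Proposition~\ref{prop:ent} shows that, for $x\ge1$, at most $\exp\{C_RD(m)\log8x\}$ kept candidates lie within $x\tau$ of $\gamma_*$.

Suppose $h(\gamma_*,\gamma)\ge16h_*$, and abbreviate $\psi=\psi_{\gamma_*,\gamma}$ and $\Delta=\Delta(\gamma_*,\gamma)$. Under $P_{\gamma_*}$, $\psi$ has mean $-\Delta/2$ and second moment at most $\Delta$. Since $h_*\le\sqrt\Delta/16$, \eqref{eq:cs} gives $\E_\Gamma\psi^2\le4\Delta$ and $\E_\Gamma\psi\le-\Delta/4$. By Bernstein's inequality, $\gamma$ beats $\gamma_*$ with probability at most $\exp\{-cNh^2(\gamma_*,\gamma)\}$.

Let $r=16h_*+K\sqrt{\{D(m)+u\}/n}$. Summing over dyadic shells, the probability that $\gamma_*$ is beaten by a kept candidate at distance at least $r$ is at most
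\[
 \sum_{j\ge0}\exp\big\{C_RD(m)\log(2^{j+4}r/\tau)-cN4^jr^2\big\}.
\]
This is at most $e^{-u}$ when $K$ is a large enough constant depending on $R$. Outside this event the score of $\gamma_*$, and hence that of $\widehat\Gamma$, is at most $4r^2+\tau^2$. One of $\widehat\Gamma$ and $\gamma_*$ beats the other, so $\widehat\Delta(\widehat\Gamma,\gamma_*)\le4r^2+\tau^2$. By \eqref{eq:mc}, $h(\widehat\Gamma,\gamma_*)\le Cr$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $c_0N<D$, both bounds follow from $h\le\sqrt2$. Otherwise fix $u\in\mathcal U$, let $V$ be the subspace of Proposition~\ref{prop:range}, and condition on blocks 1 and 2.

The vector used in block 3 has mean $\bM(P_V\#\Gamma)$. By \eqref{eq:var} and $\dim V\le2k$, its covariance has trace at most $\exp(C_Rk\log2k)$. Proposition~\ref{prop:mean} gives $\norm{z-\bM(P_V\#\Gamma)}\le\kappa\sqrt{u/N}$ with probability at least $1-e^{-u}$. On this event some $\gamma\in\cL$ has $|\gamma-P_V\#\Gamma|\le\sqrt{u/N}$, and so, by \eqref{eq:equiv},
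\begin{equation}\label{eq:block3}
 h(\gamma,P_V\#\Gamma)\le C_R\sqrt{u/N}.
\end{equation}
Now condition on block 3 as well and apply Lemma~\ref{lem:select} with $W=\R^d$. Together with Proposition~\ref{prop:range}, this shows that $h(\widehat\Gamma,\Gamma)\le C_R\sqrt{(D+u)/n}$ with probability at least $1-5e^{-u}$.

For real $u\in[1,u_0]$, use this bound at $\lceil u\rceil+2$ and note that $5e^{-2}<1$. If $\lceil u\rceil+2>c_0N$, then \eqref{eq:tail} is trivial. Integrating \eqref{eq:tail} and using $\sqrt2e^{-u_0}\le1/n$ gives \eqref{eq:risk}. The operation count is established in the next section.
\end{proof}

\section{Arithmetic complexity}

\begin{lemma}[Nets in moment space]\label{lem:net}
Let $\dim V\le2k$, $\rho\ge1/(n\kappa^3)$ and $\rho\le r\le\kappa^4\rho$. For $\cF=\cG_k(V)$ or $\cS_k(V)$, a set $\Net(\cF,z,r,\rho)$ of size at most $\exp(C_Rk^4)$ can be computed in $\exp(C_Rk^6)\log3n$ operations.
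\end{lemma}

\begin{proof}
Parametrize $\cF$ by its weights and atoms. The parameter set $\Theta$ is the product of a simplex or a cube with $k$ balls, and has $v\le k(2k+1)$ coordinates. The moment vector $\Phi(\theta)$ is a polynomial of degree at most $2k$, with Lipschitz constant at most $n\exp(C_Rk^2)$ on $\Theta$.

Given points $\theta_1,\ldots,\theta_j$, use Renegar's algorithm to decide whether some $\theta\in\Theta$ satisfies
\[
 \norm{\Phi(\theta)-z}^2\le r^2,\qquad\norm{\Phi(\theta)-\Phi(\theta_i)}^2\ge\rho^2\quad(i\le j).
\]
If not, stop; the chosen points form the net. If so, bisect the coordinates, adding the bounds of the current box to the system. After $Cv\log(n\kappa)$ further decisions we have a box that contains a solution $\theta$ and is so small that the projection $\theta_{j+1}$ of its center onto the convex set $\Theta$ satisfies $\norm{\Phi(\theta_{j+1})-\Phi(\theta)}\le\rho/2$.

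The points $\Phi(\theta_i)$ are $\rho/2$-separated in a ball of radius $2r$. By Lemma~\ref{lem:poly} there are at most $(Ck\kappa^4)^{2v}\le\exp(C_Rk^4)$ of them. Each decision therefore costs at most $\exp(C_Rk^4v)\le\exp(C_Rk^6)$.
\end{proof}

In the nontrivial case $d\le n$, so block 1 costs $O(nd^2)$. By Lemma~\ref{lem:net}, $|\mathcal D|\le\exp(C_Rk^4)$. The number of pairs $(u,V)$ and the size of $\cL$ are therefore at most $u_0\exp(C_Rk^5)$. Each pair requires two mean estimates and one net. The two mean estimates have dimension at most $kd$ and $\exp(Ck\log2k)$ respectively. Block 4 performs at most $Cn|\cL|^2(u_0+\log|\cL|)$ simulations and density evaluations, each costing $O(kd)$. Since $\log n\le u_0$, the total is as stated in Theorem~\ref{thm:main}.

\section{Why the rate cannot be improved}

We use Fano's inequality in the following form. Suppose $J\ge3$ laws are $\eps$-separated in Hellinger distance and have pairwise Kullback--Leibler divergences at most $c(\log J)/n$, for a small absolute $c$. Then the minimax risk is at least a constant multiple of $\eps$.

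\subsection{High dimension}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}(a)]
\emph{Upper bound.} For $n\ge k^2d$, use Theorem~\ref{thm:main} and $D\le2kd$. If $c_0N<d$, return $\delta_0$. In the remaining range put $q=\lceil\sqrt{n/d}\,\rceil\le k$. Skip block 2, run block 3 with $V=A_q$ for all $u\in\mathcal U$, and run block 4 with $\tau^2=D(q)/n$. Here $D(q)\le2kq\omega\le2qd$. Combine \eqref{eq:proj-op}, Lemma~\ref{lem:pca}, \eqref{eq:block3} and Lemma~\ref{lem:select}. For $u\in\mathcal U$, with probability at least $1-4e^{-u}$,
\[
 h^2(\widehat\Gamma,\Gamma)\le C_R\left\{\frac1q+\sqrt{\frac{d+u}n}+\frac{qd+u}n\right\}\le C_R\,u\sqrt{d/n}.
\]
Integration gives the rate $(d/n)^{1/4}$.

\emph{Lower bound.} Let $q=\lfloor\min\{k/2,\sqrt{n/d}\}\rfloor$. If $q$ is below an absolute constant, the standard bound $c_R\min\{1,\sqrt{d/n}\}$ for a single Gaussian suffices. Otherwise, consider random $(d-q)\times q$ sign matrices divided by $C\sqrt d$. At least half of them have operator norm at most $1$. By Hoeffding's inequality, a Hamming ball of radius $q(d-q)/4$ has probability at most $e^{-q(d-q)/8}$. A greedy choice thus gives $e^{cqd}$ matrices $F$ with $\norm F_\op\le1$ and pairwise Frobenius distances at least $c\sqrt q$.

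For $\eta\le1$, let $\Gamma_F$ be uniform on the points $\mu_j=\frac R2(e_j,\eta Fe_j)\in\R^q\times\R^{d-q}$, $j\le q$. The off-diagonal block of $M_2(\Gamma_F)$ is $R^2\eta F/(4q)$. So \eqref{eq:lower} gives $h(\Gamma_F,\Gamma_{F'})\ge c_R\eta/\sqrt q$.

By telescoping, $M_\ell(\Gamma_F)-M_\ell(\Gamma_{F'})$ is a sum of $\ell$ tensors. Up to the order of the modes, each has the form $q^{-1}\sum_j(\mu_j-\mu_j')\otimes T_j$ with $\fnorm{T_j}\le R^{\ell-1}$. The matrix with columns $\mu_j-\mu'_j$ has operator norm at most $R\eta$, so each tensor has norm at most $R^\ell\eta/\sqrt q$. By \eqref{eq:hermite} and \eqref{eq:upper}, the Kullback--Leibler divergences are at most $C_R\eta^2/q$. Take $\eta=c_Rq\sqrt{d/n}\le1$. Fano's inequality gives $\mathfrak R\ge c_R\sqrt{qd/n}$, which is the claim.
\end{proof}

\subsection{The iterated logarithm}

At degree $L$, an atom can be located to a precision that improves with $L$, so it carries of order $d\log L$ bits. We make the lower degrees uninformative by a pigeonhole argument on moments, a device used for Gaussian mixtures by \citet{RV17}.

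\begin{proof}[Proof of Theorem~\ref{thm:minimax}(b)]
Let $L\to\infty$ through odd integers, and put
\[
 d=\lceil e^{L^2}\rceil,\qquad k=\lceil d^{L-3/2}\rceil,\qquad\lambda=d^{-L},\qquad t=\tfrac14(d-3)\log(L/2).
\]
Let $\theta=(\theta_1,\ldots,\theta_k)$ and $x$ consist of independent uniform unit vectors. Define $\Gamma_\theta=k^{-1}\sum_j\delta_{\lambda\theta_j}$ and $T_\theta=\sum_j\theta_j^{\otimes L}$. For large $L$, $\Gamma_\theta\in\cG_k$.

\emph{A small-ball bound.} The variable $\xi=\ip{\theta_1}x$ has density at most $\sqrt d\,(1-\xi^2)^{(d-3)/2}$. Since
\[
 -\log(1-\xi^2)\ge\sum_{j<L/2}\xi^{2j}/j\ge|\xi|^L\log(L/2),
\]
we have
\[
 \E\big[\xi^{2L}e^{t|\xi|^L}\big]\le\sqrt d\int_\R\xi^{2L}e^{-(d-3)\xi^2/4}\,d\xi\le(CL/d)^L .
\]
As $\E\xi^L=0$, it follows that
\[
 \E e^{t\ip{T_\theta}{x^{\otimes L}}}\le\exp\{kt^2(CL/d)^L\}=e^{o(t)} .
\]
Also $\fnorm{T_\theta}^2$ has mean $k$ and variance $2k(k-1)\E\xi^{2L}=o(k^2)$. Hence the event
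\[
 \mathcal A=\left\{\theta:\ \E_xe^{t\ip{T_\theta}{x^{\otimes L}}}\le e^{t/4},\quad0.9k\le\fnorm{T_\theta}^2\le1.1k\right\}
\]
has probability tending to one. For fixed $\theta\in\mathcal A$ and an independent configuration $\theta'$, Chernoff's bound gives
\begin{equation}\label{eq:smallball}
 \Pp\{\theta'\in\mathcal A,\ \fnorm{T_\theta-T_{\theta'}}^2\le0.8k\}
 \le\Pp\{\ip{T_\theta}{T_{\theta'}}\ge k/2\}\le e^{-tk/4}.
\end{equation}

\emph{Matching the lower moments.} The tensors $k^{-1}\sum_j\theta_j^{\otimes\ell}$, $1\le\ell<L$, have at most $2d^{L-1}$ entries in total, all in $[-1,1]$. Partition their range into cubes of side $\lambda^{L+1}$. The number of cubes is $\exp(CL^2d^{L-1}\log d)=e^{o(tk)}$. So the configurations in $\mathcal A$ that fall in some one cube have probability at least $e^{-tk/8}$. By \eqref{eq:smallball}, they include $J\ge e^{tk/8}$ configurations with pairwise
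\[
 0.8k\le\fnorm{T_\theta-T_{\theta'}}^2\le4.4k .
\]

For any two of these, the moment difference of $\Gamma_\theta$ and $\Gamma_{\theta'}$ has norm at most $\lambda^{L+1}$ for $\ell<L$, of order $\lambda^L/\sqrt k$ for $\ell=L$, and at most $2\lambda^\ell$ for $\ell>L$. Put $\eps=\lambda^L/\sqrt{kL!}$, and note that $\lambda^{L+1}\le\eps$. Apply \eqref{eq:lower} and \eqref{eq:upper} with radius $\lambda$ in place of $R$. They give $h\ge c\eps$ and $\mathrm{KL}\le C\eps^2$, with absolute constants.

Take $n=\lfloor ctk/\eps^2\rfloor$ with $c$ small. Fano's inequality gives $\mathfrak R\ge c'\eps\asymp\sqrt{kd\log L/n}$. Finally $\log n\asymp L^4$ and $d\le k$, so $\omega\asymp\log\log n\asymp\log L$ and $D\asymp kd\log L$. Theorem~\ref{thm:main} supplies the matching upper bound.
\end{proof}

\section{Why the time cannot be polynomial in $k$}

When all atoms are close to the origin, a sample of polynomial size depends only on a bounded number of moments. We encode an NP-complete problem so that these moments can be computed without knowing a solution, while any measure that nearly matches the first eight moments reveals one. The encoding uses secret sharing in the manner of private circuits \citep{ISW03} and locally simulatable proofs \citep{BG20}, together with the parity constraints of \citet{Tse68}. We reduce from the solvability of quadratic equations over $\mathbb F_2$, which is NP-complete \citep[Chapter 11]{AB09}.

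\begin{lemma}[An encoding with computable moments]\label{lem:encode}
Fix $m\ge1$. Given a system of quadratic equations over $\mathbb F_2$, one can compute in polynomial time a dimension $d$, a polynomial $F\ge0$ on $\R^d$, and rational tensors $T_1,\ldots,T_m$ with the following properties.
\begin{enumerate}
\item[(i)] $F$ has degree at most $8$, its coefficients have absolute sum at most $Cd$, and $F(0)\ge1$.
\item[(ii)] If $F(y)\le c_1$, where $c_1\in(0,1)$ is absolute, then a solution of the system can be computed in polynomial time from the signs of $y$.
\item[(iii)] If the system is solvable, then some probability measure on $\{y\in\{\pm1\}^d:F(y)=0\}$ with at most $(d+1)^m$ atoms has moment tensors $T_1,\ldots,T_m$.
\end{enumerate}
The dimension is polynomial in the size of the system, with an exponent independent of $m$, and may be taken larger than any given constant.
\end{lemma}

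\begin{proof}
Since $x_i=x_ix_i$, each equation says that a sum of products $x_ix_j$ and a constant vanishes. Put $t=2m^2+m+1$ and replace each unknown by a sum of $t$ \emph{shares}, $x_i=x_{i1}+\cdots+x_{it}$. After expansion, each term is a constant or a product of two shares.

For each equation take a square grid graph of side greater than $m$, with at least as many vertices as the equation has terms. Assign the terms to distinct vertices. Let $c_v$ be the term at $v$, or zero if there is none. Introduce a bit $z_e$ for each edge and impose
\begin{equation}\label{eq:tseitin}
 \sum_{e\ni v}z_e=c_v\qquad\text{at every vertex }v .
\end{equation}
The grid is connected, so these constraints can be met exactly when $\sum_vc_v=0$, that is, when the equation holds.

Let $d$ be the total number of shares and edge bits, and represent a bit $b$ by $(-1)^b$. Then $(-1)^{c_v}$ is a polynomial $\chi_v(y)$ of degree at most $2$ in at most two coordinates. Define
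\[
 F(y)=\sum_{i=1}^d(y_i^2-1)^2+\sum_v\Big(\prod_{e\ni v}y_e-\chi_v(y)\Big)^2 .
\]
Property (i) is clear. If $F(y)\le c_1$, each $y_i$ is within $\sqrt{c_1}$ of its sign. Each expression $\prod_{e\ni v}y_e-\chi_v(y)$ takes values in $\{0,\pm2\}$ on the cube, and changes by at most $C\sqrt{c_1}$ when $y$ is replaced by its sign vector. For small $c_1$ the sign vector therefore satisfies \eqref{eq:tseitin}, which proves (ii).

Let $x$ be a solution. Draw the shares uniformly subject to their sums being $x$. Then, independently for each grid, draw the edge bits uniformly among the solutions of \eqref{eq:tseitin}. Every moment of order at most $m$ of the resulting $y$ is the mean of a product of at most $m$ distinct coordinates. Let $S$ be the set of edges of one grid that occur in such a product. Given the shares, the edge bits are uniform on a coset of the cycle space. So $\prod_{e\in S}y_e$ has conditional mean zero unless $S$ is the edge boundary of a vertex set $K$. In that case it equals $\prod_{v\in K}\chi_v(y)$.

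We may take $|K|\le|S|^2$. Indeed, some row and some column of the grid contain no edge of $S$. The union of all such rows and columns is connected, so it lies on one side of the cut. Every other vertex lies in both a row and a column that contain an edge of $S$.

The required moment is thus either zero or the mean of an explicit function of at most $2m^2+m<t$ shares. Any such set of shares is uniformly distributed, whatever $x$ is. So the moment can be computed in polynomial time without $x$. Define $T_1,\ldots,T_m$ by this computation, whether or not a solution exists. Carath\'eodory's theorem reduces the support to at most $(d+1)^m$ points, proving (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Lemma~\ref{lem:encode} with $m=40a$ and $d$ large in terms of $a$ and $R$. Set
\[
 k=(d+1)^m,\qquad\lambda=d^{-(2m+1)},\qquad\eps=\lambda^{18}.
\]
Since $kd\le1/\lambda$, the learner uses $n\le2\lambda^{-19a}$ observations. Suppose that the system is solvable, and let $\Gamma$ be the measure in (iii) scaled by $\lambda$. Its atoms have norm $\beta=\lambda\sqrt d\le\min\{R,\sqrt\lambda\}$, so $\Gamma\in\cG_k$.

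\emph{Simulating the sample.} The polynomial $f=1+\sum_{\ell=1}^m\lambda^\ell\ip{T_\ell}{\cH_\ell}/\ell!$ is computable from the system. By \eqref{eq:hermite} and orthogonality,
\[
 \norm{p_\Gamma/\phi-f}_{L^2(\phi)}\le C\beta^{m+1},\qquad\norm{f-1}_{L^2(\phi)}\le C\beta .
\]
Let $\bar f$ be $f$ clipped to $[0,2]$. Then $|f-\bar f|\le|f-1|^{m+1}$, and Gaussian hypercontractivity gives $\norm{f-\bar f}_{L^1(\phi)}\le C_m\beta^{m+1}$. The density proportional to $\bar f\phi$ is therefore within $C_m\beta^{m+1}$ of $p_\Gamma$ in total variation. Draw $n$ points from it by accepting standard Gaussian proposals with probability $\bar f/2$, and give up after $10n$ proposals. The output is within total variation
\[
 C_mn\beta^{m+1}+e^{-cn}\le C_m\lambda^a+e^{-cn}<1/12
\]
of a true sample. The learner reads no more digits than its running time. Carrying out the simulation to a precision polynomial in that time and in $n,d$ adds an error of at most $1/12$. Hence, with probability at least $1/2$, the learner returns $\widehat\Gamma$ with $\mathrm{TV}(P_{\widehat\Gamma},P_\Gamma)\le\eps$.

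\emph{Extracting a solution.} For large $d$ we have $P_\Gamma(\norm X>d)\le\eps$. A component whose mean has norm greater than $d$ puts at least half its mass on this set. So such atoms of $\widehat\Gamma$ have total weight at most $4\eps$. Move them to the origin and call the result $\Gamma'$. Then $h^2(\Gamma',\Gamma)\le2\,\mathrm{TV}(P_{\Gamma'},P_\Gamma)\le10\eps$.

Apply \eqref{eq:cs} and the first inequality of \eqref{eq:var}, with radius $d$. They give $\fnorm{M_\ell(\Gamma')-M_\ell(\Gamma)}\le Cd^8\sqrt\eps$ for $\ell\le8$. Since $F(\mu/\lambda)$ vanishes on the support of $\Gamma$, property (i) yields
\[
 \int F(\mu/\lambda)\,d\Gamma'(\mu)\le Cd\,\lambda^{-8}d^8\sqrt\eps=Cd^9\lambda<c_1 .
\]
Thus $F(\mu/\lambda)<c_1$ at some atom $\mu$ of $\Gamma'$. This atom is not the origin, so it is an atom of $\widehat\Gamma$. By (ii), its signs give a solution.

The reduction decodes every atom of $\widehat\Gamma$ and accepts only if it finds a solution. It never accepts an unsolvable system. All parameters are polynomial in the size of the system, so a polynomial-time learner gives $\mathrm{NP}=\mathrm{RP}$. For the last assertion, start from a 3-SAT formula in $s$ variables. Then $k\le s^{Cm}$ for large $s$, and the choice $\gamma=1/(2Cm)$ gives a randomized algorithm with running time $\exp\{O(\sqrt s)\}$.
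\end{proof}

\section{Relation to recent algorithms}

The closest work is \citet{HC26}, which answered a question of \citet{DWYZ23} by attaining the sharp rate in polynomial time for fixed $k$. From it we take the plan of enlarging a principal subspace by estimated vectors, the distinction between linear and quadratic missed terms, and the use of sub-Gaussian mean estimators. That paper estimates exponentially many Hermite contractions and places them all in one subspace. We need at most $k$ regression vectors, at the price of a list of subspaces. Local nets in moment space replace its global parameter grid.

For unrestricted computation, \citet[Theorem 1.2]{DWYZ23} bound the squared Hellinger error by a multiple of $\{k^4d+(2k)^{2k+2}\}\log(1/\delta)/n$ with probability $1-\delta$, using local entropy and the Le Cam--Birg\'e construction. Proposition~\ref{prop:ent} reduces the effective dimension to $D$. In total variation, sample complexity $kd/\eps^2$ is known up to logarithmic factors \citep{ABH20}. In one dimension, \citet{CL26} attain squared Hellinger error $k/n$ up to logarithmic factors in nearly linear time. Their estimator is improper and allows unequal variances.

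Improper learning in time polynomial in $k,d,1/\eps$ was achieved by \citet{DK24} for means of norm $O(\sqrt{\log k})$, and by \citet{DD26} for arbitrary means. These algorithms are not claimed to attain the sharp rate, and they do not return a Gaussian mixture. The algorithm of \citet{DK20} returns a mixture with more than $k$ components in quasi-polynomial time. Theorem~\ref{thm:hard} shows that, unless $\mathrm{NP}=\mathrm{RP}$, polynomial time and an output of that form cannot be combined.

Earlier hardness results address other problems. \citet{TD18} treat likelihood maximization on worst-case data sets, and the lower bounds of \citet{DKS17} and \citet{BRST21} use non-spherical components. In Theorem~\ref{thm:hard} the learner need only succeed on samples from a correctly specified spherical mixture with bounded means.

\begin{thebibliography}{99}\small

\bibitem[Arora and Barak(2009)]{AB09}
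Arora, S. and Barak, B. (2009). \emph{Computational Complexity: A Modern Approach}. Cambridge University Press.

\bibitem[Ashtiani et al.(2020)]{ABH20}
Ashtiani, H., Ben-David, S., Harvey, N., Liaw, C., Mehrabian, A. and Plan, Y. (2020). Near-optimal sample complexity bounds for robust learning of Gaussian mixtures via compression schemes. \emph{J. ACM} 67.

\bibitem[Birg\'e(2006)]{Bir06}
Birg\'e, L. (2006). Model selection via testing: an alternative to (penalized) maximum likelihood estimators. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 42, 273--325.

\bibitem[Broadbent and Grilo(2020)]{BG20}
Broadbent, A. and Grilo, A. B. (2020). QMA-hardness of consistency of local density matrices with applications to quantum zero-knowledge. \emph{FOCS}.

\bibitem[Bruna et al.(2021)]{BRST21}
Bruna, J., Regev, O., Song, M. J. and Tang, Y. (2021). Continuous LWE. \emph{STOC}.

\bibitem[Cand\`es and Plan(2011)]{CP11}
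Cand\`es, E. J. and Plan, Y. (2011). Tight oracle inequalities for low-rank matrix recovery from a minimal number of noisy random measurements. \emph{IEEE Trans. Inform. Theory} 57, 2342--2359.

\bibitem[Cherapanamjeri et al.(2019)]{CFB19}
Cherapanamjeri, Y., Flammarion, N. and Bartlett, P. L. (2019). Fast mean estimation with sub-Gaussian rates. \emph{COLT}.

\bibitem[Compton and Li(2026)]{CL26}
Compton, S. and Li, J. (2026). Density estimation for Hellinger via minimum-distance estimators: mixtures of Gaussians, log-concave, and more. arXiv:2606.11469.

\bibitem[Diakonikolas and Kane(2020)]{DK20}
Diakonikolas, I. and Kane, D. M. (2020). Small covers for near-zero sets of polynomials and learning latent variable models. arXiv:2012.07774.

\bibitem[Diakonikolas and Kane(2024)]{DK24}
Diakonikolas, I. and Kane, D. M. (2024). Implicit high-order moment tensor estimation and learning latent variable models. arXiv:2411.15669.

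\bibitem[Diakonikolas et al.(2017)]{DKS17}
Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. \emph{FOCS}.

\bibitem[Do and Dao(2026)]{DD26}
Do, T. N. and Dao, H. Q. (2026). Optimal recovery from moments and polynomial-time density estimation for Gaussian location mixtures. arXiv:2611.36890.

\bibitem[Doss et al.(2023)]{DWYZ23}
Doss, N., Wu, Y., Yang, P. and Zhou, H. H. (2023). Optimal estimation of high-dimensional Gaussian location mixtures. \emph{Ann. Statist.} 51, 62--95.

\bibitem[Dudley(1978)]{Dud78}
Dudley, R. M. (1978). Central limit theorems for empirical measures. \emph{Ann. Probab.} 6, 899--929.

\bibitem[He and Cheng(2026)]{HC26}
He, H. and Cheng, G. (2026). Sharp proper estimation of fixed-component Gaussian location mixtures in polynomial time. arXiv:2608.12701.

\bibitem[Hopkins(2020)]{Hop20}
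Hopkins, S. B. (2020). Mean estimation with sub-Gaussian rates in polynomial time. \emph{Ann. Statist.} 48, 1193--1213.

\bibitem[Ishai et al.(2003)]{ISW03}
Ishai, Y., Sahai, A. and Wagner, D. (2003). Private circuits: securing hardware against probing attacks. \emph{CRYPTO}.

\bibitem[Lee and Ma(2026)]{LM26}
Lee, J. and Ma, C. (2026). Dimension-free comparison inequalities between $f$-divergences for Gaussian location mixtures. arXiv:2610.25070.

\bibitem[Regev and Vijayaraghavan(2017)]{RV17}
Regev, O. and Vijayaraghavan, A. (2017). On learning mixtures of well-separated Gaussians. arXiv:1710.11592.

\bibitem[Renegar(1992)]{Ren92}
Renegar, J. (1992). On the computational complexity and geometry of the first-order theory of the reals, Part I. \emph{J. Symbolic Comput.} 13, 255--299.

\bibitem[Suresh(2021)]{Sur21}
Suresh, A. T. (2021). Robust hypothesis testing and distribution estimation in Hellinger distance. \emph{AISTATS}.

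\bibitem[Tosh and Dasgupta(2018)]{TD18}
Tosh, C. and Dasgupta, S. (2018). Maximum likelihood estimation for mixtures of spherical Gaussians is NP-hard. \emph{J. Mach. Learn. Res.} 18.

\bibitem[Tseitin(1968)]{Tse68}
Tseitin, G. S. (1968). On the complexity of derivation in propositional calculus. In \emph{Studies in Constructive Mathematics and Mathematical Logic, Part II}.

\bibitem[Warren(1968)]{War68}
Warren, H. E. (1968). Lower bounds for approximation by nonlinear manifolds. \emph{Trans. Amer. Math. Soc.} 133, 167--178.

\bibitem[Wu and Yang(2020)]{WY20}
Wu, Y. and Yang, P. (2020). Optimal estimation of Gaussian mixtures via denoised method of moments. \emph{Ann. Statist.} 48, 1981--2007.

\bibitem[Zhang and Kileel(2023)]{ZK23}
Zhang, Y. and Kileel, J. (2023). Covering number of real algebraic varieties and beyond: improved bounds and applications. arXiv:2311.05116.

\end{thebibliography}
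\end{document}
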